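# Isolated singularities of the Navier–Stokes equations on a no-slip boundary with smooth data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct weak solutions of the three-dimensional Navier–Stokes equations that are unbounded at exactly one boundary point, although the force is smooth and the no-slip condition holds on the entire boundary. The solutions are stationary and compactly supported. They have finite kinetic energy, and their gradient and pressure are integrable. The singular point can be any point of any smooth boundary. Near it the velocity is a radial wall jet of size $|x|^{-3/2}$ with an arbitrary positive angular profile. The singularity is nonlinear and has no counterpart for the Stokes system. We also construct time-dependent solutions whose singular point follows a prescribed path on the boundary.

## 1. Introduction

We study the behavior near the boundary of solutions of
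$$
u_t-\Delta u+(u\cdot\nabla)u+\nabla p=f,\quad \operatorname{div}u=0\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega, \tag{1.1}
$$
where $\Omega\subset\mathbb R^3$, and of its stationary version
$$
-\Delta u+(u\cdot\nabla)u+\nabla p=f,\quad \operatorname{div}u=0\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega. \tag{1.2}
$$

Local smoothing can fail at a no-slip wall. Kang [5] found a bounded Stokes flow with unbounded normal derivative, and Seregin and Šverák [13] found a shear flow with the same property. Kang, Lai, Lai and Tsai [6] obtained Navier–Stokes examples of finite energy. Chang and Kang [1] then constructed solutions for which the velocity itself is unbounded and the pressure is not integrable.

All these singularities have a linear origin. A boundary flux, or a pressure gradient at infinity, is chosen to be irregular in time, and the pressure spreads this irregularity along the wall. This leaves a basic question. *Can the nonlinearity alone sustain a singular velocity on a smooth no-slip wall when the force and the boundary data are smooth?*

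In the interior, the classical point singularities are Landau's jets [9], of size $|x|^{-1}$. They carry a Dirac force, so they are not weak solutions with smooth data. Šverák [14] proved that they are the only nonzero $(-1)$-homogeneous solutions that are smooth away from the origin. Weaker singularities are removable [8]. In the half space with the no-slip condition there is no axisymmetric homogeneous analogue of Landau's solutions [7].

Two other constructions of singular solutions are known. Convex integration gives nonsmooth stationary weak solutions on the torus [11, 2], but does not confine the singularities to a point. The recent finite-time blow-up with smooth force, due to OpenAI and simplified by Lei and Ren [10], takes place at an interior point.

We answer the question affirmatively for weak solutions with finite kinetic energy and integrable gradient and pressure. To our knowledge, these are the first such solutions with smooth data and an isolated singularity on a smooth no-slip boundary.

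The mechanism is the radial wall jet, found by Glauert [4] as a solution of Prandtl's equations. At distance $r$ from its source it has speed $r^{-3/2}$ and thickness $r^{5/4}$. It is normally used as a far-field approximation, but its Reynolds number tends to infinity and its aspect ratio tends to zero as $r\to0$. Its kinetic energy is finite near the source. Its momentum flux is of order $r^{-3/4}=o(r^{-1})$, which test functions vanishing on the wall do not detect.

We show that this jet can be corrected to all orders in $r^{1/4}$, on a curved wall and without symmetry. Matching a jet to the flow that it entrains is classical; see Schneider [12]. Taking as the force a residual that vanishes to infinite order is a device also used in [10].

## 2. Main results

Let $x_0\in\partial\Omega$, and assume that $\partial\Omega$ is smooth near $x_0$. After a rigid motion, $x_0=0$ and $\Omega$ is given near $0$ by $x_3>\gamma(x')$, where
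$$\gamma\in C_c^\infty(\mathbb R^2),\qquad \gamma(0)=0,\qquad \nabla\gamma(0)=0 .$$
We write
$$
z=x_3-\gamma(x'),\qquad x'=r(\cos\theta,\sin\theta),\qquad R=(r^2+z^2)^{1/2},
$$
and denote the horizontal polar unit vectors by $e_r,e_\theta$.

Let $g$ solve $g'=\frac13(1-g^3)$ with $g(0)=0$, and put $F=g^2$. This is Glauert's profile. Differentiation gives
$$
F'=\tfrac23g(1-g^3),\qquad F''=\tfrac29(1-4g^3)(1-g^3),\qquad F'''+FF''+2F'^2=0. \tag{2.1}
$$
Thus $F'>0$ on $(0,\infty)$, $F(0)=F'(0)=0$ and $F''(0)=\frac29$. Moreover, $1-F$ and all derivatives of $F$ are $O(e^{-\eta})$ as $\eta\to\infty$. For a positive function $A\in C^\infty(S^1)$, set
$$
\eta=\frac{A(\theta)\,z}{r^{5/4}},\qquad u_G=\frac43A(\theta)^2\,r^{-3/2}F'(\eta). \tag{2.2}
$$

**Definition 2.1.** A pair $(u,p)$ is a *weak solution* of (1.2) if $u\in L^2(\Omega)\cap W^{1,1}_0(\Omega)$, $p\in L^1(\Omega)$, $\operatorname{div}u=0$, and
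$$
\int_\Omega(\nabla u-u\otimes u):\nabla\zeta-p\operatorname{div}\zeta\,dx=\int_\Omega f\cdot\zeta\,dx \tag{2.3}
$$
for all $\zeta\in C^1_c(\overline\Omega)$ that vanish on $\partial\Omega$.

**Theorem 2.2.** *Let $\Omega$, $x_0=0$ and $A$ be as above. There exist $f\in C_c^\infty(\overline\Omega)$ and a weak solution $(u,p)$ of (1.2), all supported in a prescribed neighborhood of $x_0$, with the following properties.*

1. *The pair $(u,p)$ is smooth on $\overline\Omega\setminus\{x_0\}$, and $f$ vanishes to infinite order at $x_0$.*
2. *Near $x_0$,*
$$|u-u_Ge_r|\le C|x|^{-5/4}. \tag{2.4}$$
*In particular, $u$ is unbounded at $x_0$.*
3. *For $s,q\ge1$,*
$$u\in L^s(\Omega)\iff s<\tfrac{13}6,\qquad u\in W^{1,q}_0(\Omega)\iff q<\tfrac{13}{11},$$
*and $p\in L^q(\Omega)$ for all $q<\frac65$.*

**Corollary 2.3.**

1. *Let $\Omega$ be smooth and bounded, and let $x_0\in\partial\Omega$. There is a smooth force for which (1.2) has two weak solutions, one smooth and one singular exactly at $x_0$.*
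2. *For the same domain and force, (1.1) has two weak solutions of finite kinetic energy with the same initial value.*
3. *For all $k\in\mathbb N$ and $\varepsilon>0$, there is a stationary weak solution in the unit half ball, vanishing on the flat boundary and singular exactly at the origin, whose force satisfies $\|f\|_{C^k}<\varepsilon$.*

The singularities in [1] occur along the wall at a single time. The next theorem gives instead a singularity at a single point for all times.

**Theorem 2.4.** *Let $\Omega=\mathbb R^3_+$, let $\xi\in C^\infty([0,T];\mathbb R^2)$, and let $A\in C^\infty(S^1\times[0,T])$ be positive. There are $f\in C_c^\infty(\overline\Omega\times[0,T])$ and a weak solution of (1.1) such that, for $1\le q<\frac{13}{11}$,*
$$u\in C([0,T];L^2\cap W^{1,q}_0),\qquad p\in C([0,T];L^q).$$
*The solution is smooth except on the curve $x=(\xi(t),0)$, where it satisfies (2.4) in coordinates centered at that point.*

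**Remark 2.5.** For the stationary Stokes system, a solution in $W^{1,q}_0$ with $q>1$ and smooth force is smooth up to the boundary [3, Chapter IV]. The singularity in Theorem 2.2 is therefore nonlinear. Unlike Landau's solutions, it is not rigid, since the function $A$ is free.

**Remark 2.6.** These solutions have infinite Dirichlet integral, as energy enters the fluid through the singular point. This is unavoidable for (1.2), whose $H^1_0$ solutions are smooth [3, Chapter IX]. They are not Leray–Hopf solutions, and we do not prove blow-up from smooth initial data. We also do not know whether $f$ can be chosen identically zero near $x_0$.

Section 3 contains the auxiliary lemmas. Theorem 2.2 is proved in Section 4, and Corollary 2.3 and Theorem 2.4 are proved in Section 5.

## 3. Preliminaries

### 3.1. The linearized wall jet

Let $\mathcal S$ be the space of smooth functions on $[0,\infty)$ that decrease rapidly together with all their derivatives. Define
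$$
\begin{aligned}
M_\kappa b&=b''+Fb'+(\tfrac23-\kappa)F'b,\\
L_\kappa h&=h'''+Fh''+(4-\kappa)F'h'+(1+\kappa)F''h .
\end{aligned}
$$

**Lemma 3.1.** *Let $\kappa>0$, $G\in\mathcal S$ and $\beta\in\mathbb R$.*

1. *There is a unique $b\in\mathcal S$ with $M_\kappa b=G$ and $b(0)=\beta$.*
2. *There is a unique $h$ with $h'\in\mathcal S$, $L_\kappa h=G$, $h(0)=0$ and $h'(0)=\beta$.*

*Both solutions depend linearly and continuously on $(G,\beta)$.*

*Proof.* With $m=0$ and $m=1$ respectively, the equations have the form
$$
y^{(m+2)}+y^{(m+1)}=G+\sum_{j\le m+1}c_jy^{(j)},
$$
where the $c_j$ and their derivatives are $O(e^{-\eta})$.

Put $\omega=y^{(m+1)}$ and $y^{(m)}=-\int_\eta^\infty\omega$. If $m=1$, also put $y=c+\int_{\eta_0}^\eta y'$. On $[\eta_0,\infty)$ the equation becomes
$$
\omega(\eta)=e^{\eta_0-\eta}\omega(\eta_0)+\int_{\eta_0}^\eta e^{s-\eta}\Big(G+\sum_jc_jy^{(j)}\Big)ds .
$$
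For large $\eta_0$ the right side is a contraction in the norm $\sup(1+\eta)^3|\omega|$. The equation then shows that $\omega$ and its derivatives decrease rapidly, and that $\omega=O((1+\eta)e^{-\eta})$ if $G=0$.

Continuing to $[0,\eta_0]$, we find that the solutions with $y^{(m)}\in\mathcal S$ form an affine space of dimension $m+1$. We impose $m+1$ conditions at $0$, so it suffices to prove uniqueness. Continuity then follows from the open mapping theorem.

Let $G=0$ and $\beta=0$, and set
$$E=\exp\int_0^\eta F=(1-g^3)^{-1}.$$
Then $E$ is comparable to $e^\eta$, and $EF'$ and $EF''$ are bounded.

For (1), we have $(Eb')'=(\kappa-\frac23)EF'b$, while (2.1) gives $(EF'')'=-2EF'^2$. Hence
$$
\Big(Ebb'-\frac{EF''}{F'}b^2\Big)'=E\Big(b'-\frac{F''}{F'}b\Big)^2+\Big(\kappa+\frac43\Big)EF'b^2 .
$$
The expression differentiated on the left tends to zero at $0$ and at $\infty$. Integration gives $b=0$.

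For (2), we use the classical von Mises variation $F'h'-F''h$. Put
$$S=E(F'h'-F''h),\qquad Y=h''+Fh'+2F'h .$$
By (2.1),
$$S'=EF'Y,\qquad L_\kappa h=Y'+(1-\kappa)\frac SE .$$
Since $L_\kappa h=0$, it follows that
$$
\Big(SY-\frac{S^2}{EF}\Big)'=EF'\Big(Y-\frac S{EF}\Big)^2+\kappa\frac{S^2}E .
$$
Near $0$ we have $S=O(\eta^2)$ and $F\sim\eta^2/9$. At infinity, $S$ is bounded and $Y\to0$. Integration therefore gives $S=0$, so $h=cF'$. Since $h'(0)=0$ and $F''(0)\ne0$, we have $c=0$. ∎

### 3.2. Outer terms and layer terms

From now on all functions are written in the variables $(x',z)$, and $\partial_1,\partial_2,\partial_z$ are the derivatives in these variables. We write $\nabla'=(\partial_1,\partial_2)$ and $\Delta_0=\partial_1^2+\partial_2^2+\partial_z^2$. For $a\in\mathbb R$ we define three classes of finite sums:

- $\mathcal O^a$ consists of the functions $R^a\sum_j(\log R)^jc_j((x',z)/R)$, with $c_j$ smooth on the closed upper hemisphere.
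- $\mathcal L^a$ consists of the functions $r^a\sum_j(\log r)^jb_j(\theta,\eta)$, with $b_j\in C^\infty(S^1;\mathcal S)$ and $\eta$ as in (2.2).
- $\mathcal B^a$ consists of the functions $r^a\sum_j(\log r)^jn_j(\theta)$, with $n_j\in C^\infty(S^1)$.

The following rules are immediate.

**(R1)** Each derivative maps $\mathcal O^a$ to $\mathcal O^{a-1}$. On $\mathcal L^a$, the derivatives $\partial_1,\partial_2$ lower $a$ by $1$, the derivative $\partial_z$ lowers it by $\frac54$, and $\int_z^\infty dz$ raises it by $\frac54$. Exponents add in products within a class, and $\mathcal B^a\mathcal L^b\subset\mathcal L^{a+b}$. The trace on $z=0$ maps $\mathcal O^a$ and $\mathcal L^a$ to $\mathcal B^a$.

**(R2)** If $c\in\mathcal O^a$ and $b\in\mathcal L^{a'}$, Taylor expansion of $c$ in $z=A^{-1}r^{5/4}\eta$ turns $cb$ into a formal series. Its $j$-th term is
$$\frac{z^j}{j!}\,(\partial_z^jc)|_{z=0}\;b\in\mathcal L^{a+a'+j/4}.$$

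**(R3)** In formal calculations, $\gamma$ is replaced by its Taylor series. Multiplication by $\partial_j\gamma$ then raises exponents by at least $1$.

**Lemma 3.2.** *For $G\in\mathcal O^{a-2}$ and $n\in\mathcal B^{a-1}$ there is $\varphi\in\mathcal O^a$ with*
$$\Delta_0\varphi=G,\qquad \partial_z\varphi|_{z=0}=n .$$
*If $a=-\frac14$ and the data contain no logarithms, then $\varphi$ can be chosen without logarithms.*

*Proof.* Fix a smooth function $\chi$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$; we use it throughout the paper. Subtracting $z\chi(z/r)n\in\mathcal O^a$, we may assume that $n=0$. For $\varphi=R^ac$ and $s=\log R$,
$$
\Delta_0\varphi=R^{a-2}\big[\Delta_{S^2}+a(a+1)+(2a+1)\partial_s+\partial_s^2\big]c .
$$
With the Neumann condition on the hemisphere, $\Delta_{S^2}+a(a+1)$ is self-adjoint and has a finite-dimensional kernel consisting of smooth functions.

On this kernel we solve the equation using the fact that $(2a+1)\partial_s+\partial_s^2$ maps the polynomials in $s$ onto themselves. On its orthogonal complement we invert $\Delta_{S^2}+a(a+1)$, starting with the highest power of $s$. Elliptic regularity gives smooth coefficients. For $a=-\frac14$ the kernel is trivial, because $a(a+1)<0$. ∎

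### 3.3. Summation

Let $\mathcal X^a$ be the set of smooth functions $q$ on $\{z\ge0,\ R>0\}$ such that, on bounded sets,
$$|\partial^\alpha q|\le C_\alpha R^{a-5|\alpha|/4}\qquad\text{for all }\alpha .$$
Then $\mathcal X^a\mathcal X^b\subset\mathcal X^{a+b}$, and a derivative lowers the exponent by $\frac54$.

We call $q$ *flat* if it belongs to every $\mathcal X^a$. Equivalently, $q$ extends smoothly to the origin and vanishes there to infinite order. For $b\in\mathcal L^a$, put $\tilde b=\chi(z/r)b$.

**Lemma 3.3.**

1. *If $c\in\mathcal O^a$ and $b\in\mathcal L^a$, then $c,\tilde b\in\mathcal X^{a'}$ for every $a'<a$. The map $b\mapsto\tilde b$ commutes with derivatives, products and $\int_z^\infty dz$, up to flat errors.*
2. *If the expansions in (R2) and (R3) are truncated after $n$ terms and the layer terms are cut off, the errors belong to $\mathcal X^{a_n}$ with $a_n\to\infty$.*
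3. *If $q_k\in\mathcal X^{a_k}$ and $a_k\uparrow\infty$, there are $\rho_k\downarrow0$ such that $q=\sum_k\chi(R/\rho_k)q_k$ satisfies*
$$q-\sum_{k<n}q_k\in\mathcal X^{a_n-1}\qquad\text{for all }n.$$

*Proof.* On the support of $\tilde b$ we have $r\le R\le\sqrt5\,r$, so the first claim in (1) follows from (R1). The errors caused by the cutoff involve only values of $b$ at points with $z\ge r$. There $\eta\ge cr^{-1/4}$, so these errors are flat.

Part (2) is Taylor's theorem. Each additional power of $z$ gains $r^{1/4}$ against a layer term, and each additional power of $x'$ gains $r$.

For (3), every seminorm of $\chi(R/\rho)q_k$ in $\mathcal X^{a_k-1}$ is $O(\rho)$. Choose $\rho_k$ so that the seminorms of order at most $k$ are below $2^{-k}$. The claim follows because $(1-\chi(R/\rho_k))q_k$ vanishes near the origin. This is Borel's argument. ∎

## 4. Proof of Theorem 2.2

### 4.1. The ansatz

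The Cartesian derivatives are
$$D'=\nabla'-(\nabla\gamma)\partial_z,\qquad D_3=\partial_z,$$
and the Laplacian is $\Delta=D\cdot D$. We look for a potential flow plus a boundary layer:
$$
u=D\varphi+U,\qquad U=(v,\ w+\nabla\gamma\cdot v),\qquad p=-\tfrac12|D\varphi|^2+\pi, \tag{4.1}
$$
where $v$ is horizontal and
$$w=\int_z^\infty\nabla'\cdot v\,dz .$$
Then $D\cdot U=\nabla'\cdot v+\partial_zw=0$.

With $N\varphi=\partial_z\varphi-\nabla\gamma\cdot D'\varphi$, we have
$$
u\cdot D=(v+D'\varphi)\cdot\nabla'+(w+N\varphi)\partial_z,\qquad U\cdot D=v\cdot\nabla'+w\partial_z .
$$
Moreover,
$$-\Delta u+(u\cdot D)u+Dp=\mathcal R-D\Delta\varphi,$$
where
$$\mathcal R=(u\cdot D)U+(U\cdot D)D\varphi-\Delta U+D\pi .$$
Thus the unforced system with the no-slip condition follows from
$$
\begin{gathered}
\text{(a) }\Delta\varphi=0,\qquad \text{(b) }(\mathcal R_1,\mathcal R_2)=0,\qquad \text{(c) }\mathcal R_3=0,\\
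\text{(d) }(v+D'\varphi)|_{z=0}=0,\qquad \text{(e) }(w+N\varphi)|_{z=0}=0 .
\end{gathered} \tag{4.2}
$$

We first solve (4.2) by formal series $\varphi=\sum\varphi_k$, $v=\sum v_k$, $\pi=\sum\pi_k$, where $k\ge0$ and
$$
\varphi_k\in\mathcal O^{(k-1)/4},\qquad v_k\in\mathcal L^{(k-6)/4},\qquad \pi_k\in\mathcal L^{(k-10)/4}.
$$
Then $w_k=\int_z^\infty\nabla'\cdot v_k\,dz\in\mathcal L^{(k-5)/4}$. We put
$$W_k=w_k+\partial_z\varphi_k|_{z=0}.$$
By *level $k$* of (a)–(e) we mean, respectively, the terms in
$$
\mathcal O^{(k-9)/4},\quad\mathcal L^{(k-16)/4},\quad\mathcal L^{(k-15)/4},\quad\mathcal B^{(k-6)/4},\quad\mathcal B^{(k-5)/4}.
$$

By (R1)–(R3), the terms of (b) have the following levels.

| Term | Level |
|---|---|
| $v_i\cdot\nabla'v_j$ and $W_i\partial_zv_j$ | $i+j$ |
| $\partial_z^2v_j$ | $j$ |
| $(N\varphi_i-\partial_z\varphi_i\vert_{z=0})\partial_zv_j$ | at least $i+j+1$ |
| $D'\varphi_i\cdot\nabla'v_j$ and $(v_j\cdot\nabla'+w_j\partial_z)D'\varphi_i$ | at least $i+j+1$ |
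| $(\Delta-\partial_z^2)v_j$ and $D'\pi_j$ | at least $j+2$ |

The other equations are simpler.

- In (a) and (e), terms containing $\gamma$ raise the level by at least four.
- In (d), $D'\varphi_j$ starts at level $j+1$.
- In (c), $w_j$ has exponent $(j-5)/4$, the terms of $\nabla\gamma\cdot v_j$ have larger exponents, and $u\cdot D$ and $\Delta$ lower layer exponents by at most $\frac52$. The term $(v_j\cdot\nabla'+w_j\partial_z)\partial_z\varphi_i$ starts at level $i+j$.

Hence level $k$ of (c) has the form
$$
\partial_z\pi_k=H_k\in\mathcal L^{(k-15)/4}, \tag{4.3}
$$
where $H_k$ depends only on the $v_j$ and $\varphi_j$ with $j\le k$. We always solve it by $\pi_k=-\int_z^\infty H_k\,dz$.

### 4.2. The leading terms

Take $v_0=u_Ge_r$. By Lemma 3.2 there is $\varphi_0\in\mathcal O^{-1/4}$, without logarithms, such that
$$\Delta_0\varphi_0=0,\qquad \partial_z\varphi_0|_{z=0}=-Ar^{-5/4}.$$
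This is the flow entrained by the jet. Since $ru_G=\partial_z(\frac43Ar^{3/4}F)$ and $F(\infty)=1$, we get
$$
W_0=-Ar^{-5/4}\big(F-\tfrac53\eta F'\big).
$$
Both $v_0$ and $W_0$ vanish at $z=0$, so (a), (d) and (e) hold at level zero. Level zero of (b) has only a radial component, which by (2.1) is
$$
u_G\partial_ru_G+W_0\partial_zu_G-\partial_z^2u_G=-\tfrac43A^4r^{-4}\big(F'''+FF''+2F'^2\big)=0 .
$$
Finally, (4.3) defines $\pi_0$.

### 4.3. The higher terms

Let $k\ge1$, and suppose that all terms of smaller index have been found. Level $k$ of (d) prescribes $v_k|_{z=0}\in\mathcal B^{(k-6)/4}$. Level $k$ of (e) prescribes $W_k|_{z=0}=m_k\in\mathcal B^{(k-5)/4}$. Consequently we need
$$
W_k=m_k-\int_0^z\nabla'\cdot v_k\,dz . \tag{4.4}
$$
By the table, level $k$ of (b) is
$$
v_0\cdot\nabla'v_k+v_k\cdot\nabla'v_0+W_0\partial_zv_k+W_k\partial_zv_0-\partial_z^2v_k=G_k, \tag{4.5}
$$
with a known $G_k\in\mathcal L^{(k-16)/4}$.

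Set $\lambda=k/4$, $\kappa=k/3$ and $\sigma=\log r$. Write $v_k=v^re_r+v^\theta e_\theta$ with
$$
v^\theta=A^2r^{\lambda-3/2}\,b,\qquad v^r=A^2r^{\lambda-3/2}\,h',\qquad h|_{\eta=0}=0 .
$$
Here $b$ and $h$ are polynomials in $\sigma$ with coefficients depending on $(\theta,\eta)$, and a prime denotes $\partial_\eta$.

**The angular component.** The angular component of the left side of (4.5) is
$$
u_G(\partial_r+r^{-1})v^\theta+W_0\partial_zv^\theta-\partial_z^2v^\theta
=-A^4r^{\lambda-4}\big(M_\kappa b-\tfrac43F'\partial_\sigma b\big).
$$
The value $b|_{\eta=0}$ is prescribed. Since $\partial_\sigma$ lowers the degree in $\sigma$, Lemma 3.1(1) determines the coefficients of $b$ successively, starting from the highest degree. They are smooth in $\theta$, because the solution operator is linear, continuous and independent of $\theta$.

**The radial component.** The terms
$$
r^{-1}v^\theta\partial_\theta u_G+\Big(m_k-r^{-1}\int_0^z\partial_\theta v^\theta\,dz\Big)\partial_zu_G
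$$
are now known and belong to $\mathcal L^{\lambda-4}$. We move them to the right side. The remaining part of $W_k$ in (4.4) is
$$
W^r=-\frac1r\partial_r\Big(r\int_0^zv^rdz\Big)=-Ar^{\lambda-5/4}\Big[\big(\lambda+\tfrac34+\partial_\sigma\big)h-\tfrac54\eta h'\Big].
$$
After division by $A^4r^{\lambda-4}$, the remaining terms on the left side are
$$
\begin{aligned}
u_G\partial_rv^r&:\quad\tfrac43F'\big[(\lambda-\tfrac32+\partial_\sigma)h'-\tfrac54\eta h''\big],\\
v^r\partial_ru_G&:\quad-\tfrac43h'\big[\tfrac32F'+\tfrac54\eta F''\big],\\
W_0\partial_zv^r&:\quad-(F-\tfrac53\eta F')h'',\\
W^r\partial_zu_G&:\quad-\tfrac43F''\big[(\lambda+\tfrac34+\partial_\sigma)h-\tfrac54\eta h'\big],\\
-\partial_z^2v^r&:\quad-h''' .
\end{aligned}
$$
The terms with an explicit factor $\eta$ cancel, and the sum is
$$
-L_\kappa h+\tfrac43\partial_\sigma(F'h'-F''h).
$$
The value $h'|_{\eta=0}$ is prescribed. Lemma 3.1(2) therefore determines $h$ by the same descending induction. Note that $F'h'-F''h\in\mathcal S$ whenever $h'\in\mathcal S$.

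**The outer flow and the pressure.** We have found $v_k\in\mathcal L^{(k-6)/4}$, and hence $w_k$. Level $k$ of (a) prescribes $\Delta_0\varphi_k$. By Lemma 3.2 we can solve this equation with
$$
\partial_z\varphi_k|_{z=0}=m_k-w_k|_{z=0}.
$$
With this choice, $W_k=w_k+\partial_z\varphi_k|_{z=0}$ does satisfy (4.4). Then (4.3) defines $\pi_k$, which completes the induction.

The construction of $v_k$ does not increase the degree in $\sigma$ of its data. In particular, $v_1$ contains no logarithms.

### 4.4. From the formal series to a solution

Apply Lemma 3.3(3) to the sequences $\varphi_k$, $\tilde v_k$ and $\tilde\pi_k$. Call the sums $\varphi$, $v$ and $\pi$; the last two are supported in $\{z\le2r\}$. Define $w$, $u^*$ and $p^*$ from them by (4.1).

The operator $\int_z^\infty dz$ preserves the functions in $\mathcal X^a$ supported in $\{z\le2r\}$. Hence $w$ has the asymptotic expansion $\sum\tilde w_k$.

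The left sides of (4.2) are polynomials in $\varphi,v,w,\pi$ and their derivatives, with smooth coefficients. Replacing these functions by their $n$-th partial sums changes the left sides by elements of $\mathcal X^{n/4-C}$, with $C$ independent of $n$. By Sections 4.2–4.3 and Lemma 3.3(1)–(2), the partial sums satisfy (4.2) up to errors of the same kind. Since $n$ is arbitrary, the functions
$$
-\Delta u^*+(u^*\cdot D)u^*+Dp^*,\qquad d:=D\cdot u^*,\qquad u^*|_{z=0}
$$
are all flat.

We remove the last two errors explicitly. Write $u^*|_{z=0}=(\alpha,\ \beta+\nabla\gamma\cdot\alpha)$, where $\alpha(x')$ and $\beta(x')$ are smooth and vanish to infinite order at $0$. Define
$$
c=\Big(\alpha,\ \ \beta+\nabla\gamma\cdot\alpha-z\,\nabla'\cdot\alpha+\int_0^zd\,dz\Big).
$$
The field $c$ is flat, $D\cdot c=d$, and $c=u^*$ on $z=0$.

Thus $u^\flat=u^*-c$ is divergence free and vanishes on $z=0$ away from the origin. The product of a flat function and an element of any $\mathcal X^a$ is flat. Therefore
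$$
-\Delta u^\flat+(u^\flat\cdot D)u^\flat+Dp^*\quad\text{is flat.} \tag{4.6}
$$

### 4.5. Estimates of the velocity and the pressure

Each of $u^\flat$, $Du^\flat$ and $p^*$ is a finite sum of outer terms and cut-off layer terms with smooth coefficients, plus a remainder that is bounded near the origin. The smallest exponents are as follows.

| | Outer terms | Layer terms |
|---|---|---|
| $u^\flat$ | $-5/4$ | $-3/2$ |
| $Du^\flat$ | $-9/4$ | $-11/4$ |
| $p^*$ | $-5/2$ | $-5/2$ |

The change of variables $x\mapsto(x',z)$ preserves volume, and
$$dx=A^{-1}r^{9/4}\,dr\,d\theta\,d\eta .$$
An outer term of exponent $a$ is therefore in $L^q$ near the origin if $aq>-3$. A cut-off layer term is in $L^q$ there if $aq>-\frac{13}4$. Hence, near the origin,
$$
u^\flat\in L^s\ \ (s<\tfrac{13}6),\qquad Du^\flat\in L^q\ \ (q<\tfrac{13}{11}),\qquad p^*\in L^q\ \ (q<\tfrac65). \tag{4.7}
$$

The only term of exponent $-\frac32$ in $u^\flat$ is $\tilde v_0$, which differs from $u_Ge_r$ by a bounded function. The terms of exponent $-\frac54$ come from $D\varphi_0$, $v_1$ and $w_0$, and contain no logarithms. This proves (2.4) for $u^\flat$.

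Choose $\eta_1>0$ so small that $F''>0$ on $[0,2\eta_1]$. In the region $\eta_1<\eta<2\eta_1$, for small $r$,
$$|u^\flat|\ge cr^{-3/2},\qquad |\partial_zu^\flat|\ge cr^{-11/4}.$$
Integrating against $r^{9/4}dr$ shows that $u^\flat\notin L^{13/6}$ and $Du^\flat\notin L^{13/11}$.

### 4.6. Localization and the weak formulation

Choose $\rho>0$ so small that $\{R<4\rho\}$ lies in the prescribed neighborhood and that, in this set, $\Omega=\{z>0\}$. Put $\chi_\rho=\chi(R/\rho)$ and
$$H=D\cdot(\chi_\rho u^\flat).$$
The function $H$ is smooth and supported in $\{\rho\le R\le2\rho\}$. It has mean zero, because $\chi_\rho u^\flat\in W^{1,1}_0(\Omega)$ by (4.7).

The smooth field
$$
c_1=\Big(0,\ 0,\ \chi(4z/\rho)\int_0^zH\,dz\Big)
$$
vanishes on $z=0$ and is supported in $\{\rho/2<R<3\rho\}$. Its divergence equals $H$ for $z\le\rho/4$. Hence $H-D\cdot c_1$ has mean zero and compact support in the Lipschitz domain
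$$K=\{\rho/2<R<3\rho,\ z>0\}.$$
By Bogovskiĭ's theorem [3, Section III.3], a function in $C_c^\infty(K)$ with mean zero is the divergence of a field in $C_c^\infty(K)$. Choose such a field $c_2$ with $D\cdot c_2=H-D\cdot c_1$.

Now set
$$
u=\chi_\rho u^\flat-c_1-c_2,\qquad p=\chi_\rho p^*,\qquad f=-\Delta u+(u\cdot D)u+Dp .
$$
The field $u$ is divergence free and vanishes on $\partial\Omega\setminus\{0\}$. Near the origin, $(u,p)=(u^\flat,p^*)$. By (4.6), $f\in C_c^\infty(\overline\Omega)$ and $f$ vanishes to infinite order at $0$. Assertions (1)–(3) follow from Section 4.5.

It remains to prove (2.3). Let $\zeta\in C^1_c(\overline\Omega)$ vanish on $\partial\Omega$, and put
$$\zeta_\varepsilon=(1-\chi(|x|/\varepsilon))\zeta .$$
Integration by parts gives (2.3) for $\zeta_\varepsilon$. Since $|\zeta(x)|\le C|x|$ near the origin, $\nabla(\zeta-\zeta_\varepsilon)$ is bounded uniformly in $\varepsilon$, and it is supported in $B_{2\varepsilon}$. The error made by replacing $\zeta_\varepsilon$ with $\zeta$ is therefore at most
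$$
C\int_{\Omega\cap B_{2\varepsilon}}\big(|\nabla u|+|u|^2+|p|+|f|\big)\,dx .
$$
This tends to zero by (4.7), since $2<\frac{13}6$. Theorem 2.2 is proved. ∎

## 5. Proofs of Corollary 2.3 and Theorem 2.4

**Proof of Corollary 2.3.** Let $(u,p,f)$ be given by Theorem 2.2.

In a smooth bounded domain, Leray's theorem gives a solution of (1.2) in $H^1_0(\Omega)$ with the same force. That solution is smooth up to the boundary [3, Chapter IX]. This proves (1).

The field $u$ is divergence free, belongs to $L^2$ and has zero trace. Hence there is a Leray–Hopf solution of (1.1) with initial value $u$ and force $f$. It belongs to $L^2(0,T;H^1_0)$, whereas the stationary solution $u$ does not. This proves (2).

For (3), take $\Omega=\mathbb R^3_+$. The pair $\mu u(\mu x)$, $\mu^2p(\mu x)$ solves (1.2) with force $\mu^3f(\mu x)$. This force tends to zero in $C^k$ on the unit half ball as $\mu\to0$. ∎

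**Proof of Theorem 2.4.** Here $\gamma=0$. We use coordinates centered at $(\xi(t),0)$, in which the time derivative becomes
$$\mathcal T=\partial_t-\dot\xi\cdot\nabla' .$$
We let all coefficients in the classes of Section 3 depend smoothly on $t\in[0,T]$, and include time derivatives in the seminorms of $\mathcal X^a$. The operator $\partial_t$ preserves each class.

In (4.1), replace the pressure by
$$p=-\mathcal T\varphi-\tfrac12|D\varphi|^2+\pi .$$
The only change in (4.2) is that $\mathcal TU$ is added to $\mathcal R$. In (b), $\mathcal Tv_j$ starts at level $j+6$, and in (c), $\mathcal Tw_j$ starts at level $j+6$. These terms are therefore already known at each step of the induction.

The solution operators in Lemmas 3.1 and 3.2 and Bogovskiĭ's operator can be chosen linear and independent of $t$. The summation in Lemma 3.3 is uniform on $[0,T]$. Thus Sections 4.2–4.6 apply with $t$ as a smooth parameter. They give a compactly supported solution whose force is smooth and vanishes to infinite order on the curve.

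In the moving coordinates, $u$ is smooth in $t$ with values in $L^2\cap W^{1,q}_0$, and $p$ is smooth in $t$ with values in $L^q$, for $1\le q<\frac{13}{11}$. The stated continuity follows from the continuity of translations. Also $\mathcal Tu\in L^\infty(0,T;L^1)$. The cutoff argument of Section 4.6 then gives (2.3) at each time, with $\int_\Omega u_t\cdot\zeta\,dx$ added to the left side. Hence $u$ is a weak solution of (1.1). ∎
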